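# A short proof of Deya's theorem on the quadratic wave equation with fractional noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deya proved local well-posedness of $\partial_t^2u-\Delta u+\rho^2u^2=\dot B$ on $\mathbb R^d$, $d\in\{2,3\}$, for a space-time fractional noise with $\sum H_i>d-\frac34$. Wick renormalization is needed when $\sum H_i\le d-\frac12$. We give a short, elementary proof of this theorem and of the accompanying approximation theorem. We write the linear solution as a finite-range fractional derivative of a continuous Gaussian field, so that its product with the remainder is controlled by the Cauchy–Schwarz inequality. The Wick square is obtained from a single variance bound.

## 1. The theorem

### Setting

Write $\langle x\rangle=1+|x|$. The Sobolev space $\mathcal H^s=\mathcal H^s(\mathbb R^d)$ has norm $\|f\|_s=(2\pi)^{-d/2}\|\langle\cdot\rangle^s\hat f\|_{L^2}$. Fix a bounded domain $D$, a real $\rho\in C_c^\infty(D)$, and Hurst indices $H_0,\dots,H_d\in(0,1)$. Put
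$$\beta=d-\tfrac12-\sum_{i=0}^dH_i .$$
The equation is
$$\partial_t^2u-\Delta u+\rho^2u^2=\dot B,\qquad (u,\partial_tu)|_{t=0}=(\phi_0,\phi_1), \tag{1}$$
where $\dot B=\partial_t\partial_{x_1}\cdots\partial_{x_d}B$ and $B$ is the fractional Brownian sheet. Times lie in $[0,1]$ unless stated otherwise.

As in [D1], the noise is regularized by truncating the harmonizable representation of $B$:
$$\dot B_n(t,x)=\int_{A_n}e^{i(t\xi+x\cdot\eta)}\,Z(d\xi,d\eta),\qquad A_n=\{|\xi|\le2^n,\ |\eta|\le2^n\}.$$
Here $Z$ is a Gaussian random measure on $\mathbb R\times\mathbb R^d$ with control measure
$$d\mu=c_H\,|\xi|^{1-2H_0}\prod_{i=1}^d|\eta_i|^{1-2H_i}\,d\xi\,d\eta .$$
That is, for integrands in $L^2(\mu)$ with $f(-\xi,-\eta)=\overline{f(\xi,\eta)}$, the variables $\int f\,dZ$ form a real centered Gaussian family with covariance $\int f\bar g\,d\mu$.

The solution of $(\partial_t^2-\Delta)\Psi_n=\dot B_n$ with zero data is the smooth field
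$$\Psi_n(t,x)=\int_{A_n}e^{ix\cdot\eta}\gamma_t(\xi,|\eta|)\,dZ,\qquad \gamma_t(\xi,r)=\int_0^te^{i\xi\tau}\,\frac{\sin((t-\tau)r)}r\,d\tau .$$
Let $\sigma_n(t)=\mathbb E\,\Psi_n(t,x)^2$. Set $c_n=0$ if $\beta<0$ and $c_n=\sigma_n$ if $\beta\ge0$. The regularized equation is
$$\partial_t^2u_n-\Delta u_n+\rho^2(u_n^2-c_n)=\dot B_n,\qquad (u_n,\partial_tu_n)|_{t=0}=(\phi_0,\phi_1). \tag{2}$$

Let $P_n(t)$ be multiplication by $\rho^2\Psi_n(t)$, and let $Q_n=\rho^2(\Psi_n^2-c_n)$. Under the substitution $u_n=\Psi_n+v$, equation (2) becomes the case $(P,Q)=(P_n,Q_n)$ of
$$v(t)=v^0(t)-\int_0^tG_{t-\tau}\big[\rho^2v^2+2Pv+Q\big](\tau)\,d\tau, \tag{3}$$
where $G_t=\sin(t|\nabla|)/|\nabla|$ and $v^0(t)=\cos(t|\nabla|)\phi_0+G_t\phi_1$.

For $\beta<\frac14$ we will show that, almost surely, the distributional limits $\Psi=\lim\Psi_n$ and $Q=\lim Q_n$ exist. We will also show that multiplication by $\rho^2\Psi(t)$ extends from test functions to a bounded operator $P(t):\mathcal H^{1/2}\to\mathcal H^{-1/2}$.

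Following [D1, Definition 1.5], we call $u=\Psi+v$ a *solution* of (1), Wick-renormalized if $\beta\ge0$, when $v$ solves (3) with this $P$ and $Q$. The objects in [D1] are limits of the same sequences, and the product there is also the continuous extension from smooth $v$. So the two notions of solution coincide.

**Theorem** ([D1, Theorems 1.6 and 1.7]). *Let $d\in\{2,3\}$, $(\phi_0,\phi_1)\in\mathcal H^1\times L^2$ and $\sum_{i=0}^d H_i>d-\frac34$, that is, $\beta<\frac14$. Almost surely there is $T_0>0$ such that, for every $n$, equation (2) has a unique solution $u_n\in\Psi_n+C([0,T_0];\mathcal H^1)$, and the following hold.*

*(i) If $\beta<0$, then $\Psi$ is a continuous function, $Q=\rho^2\Psi^2$, and (1) has a unique solution $u\in\Psi+L^\infty([0,T_0];\mathcal H^1)$. Moreover $u_n\to u$ in $L^\infty([0,T_0];L^2(D))$.*

*(ii) If $0\le\beta<\frac14$, then the Wick-renormalized equation has a unique solution $u\in\Psi+L^\infty([0,T_0];\mathcal H^{1/2})$. Moreover $u_n\to u$ in $L^\infty([0,T_0];\mathcal H^{-\alpha}(D))$ for every $\alpha>\beta$.*

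*In case (ii) there is a constant $c>0$, depending only on the Hurst indices, such that for each $t>0$, as $n\to\infty$,*
$$\sigma_n(t)\sim c\,t\,2^{2n\beta}\quad(\beta>0),\qquad\qquad \sigma_n(t)\sim c\,t\,n\quad(\beta=0). \tag{4}$$

### Previous work

The theorem is due to Deya. We follow the corrected arXiv version of [D1], which treats $d\in\{2,3\}$. It extends the quadratic case of the result of Gubinelli, Koch and Oh [GKO1] for white noise on $\mathbb T^2$. The threshold $\beta=0$ for the linear equation appears in Balan and Tudor [BT].

Later work concerns rougher noise.

- Deya [D2] reaches $\sum H_i>1$ for $d=2$ and $H_1,H_2<\frac34$, using a higher-order expansion.
- Oh and Okamoto [OO] simplify that argument in part of its range, for white-in-time noise on $\mathbb T^2$, by proving multilinear smoothing.
- Gubinelli, Koch and Oh [GKO2] treat white noise on $\mathbb T^3$ by paracontrolled calculus.
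- Deya [D3] finds the existence threshold for the second-order stochastic term when $H_1,\dots,H_d<\frac34$.

These papers, like [D1], construct their second-order objects as bounded or continuous functions of time, through Wiener chaos estimates. I know of no earlier proof of the theorem above that is simpler than the one in [D1].

### What is new

The contribution is the proof. It differs from [D1] in four ways.

1. **The product $\Psi v$.** We write $\Psi=\Lambda Y$, where $Y$ is continuous and $\Lambda$ is an integral of finite differences of range at most $1$. The product estimate is then Cauchy–Schwarz, and localization is automatic. This removes the spaces $W^{-\alpha,p}$, the Runst–Sickel multiplication theorem, and the $p$-fold Fourier integrals used to handle the cutoff $\rho$.
2. **The Wick square.** Equation (3) only needs $Q$ in the Hilbert space $L^2_t\mathcal H^{-1/2}$, where $(Q_n)$ is a martingale. One variance bound, at one time and one cutoff, therefore suffices. This removes hypercontractivity, the time increments of the square, and the eight-term expansion comparing two cutoffs.
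3. **The kernel.** One bound on $\gamma_t$, with no loss in the exponent, supplies all the stochastic estimates. It also reduces (4), which takes several pages in [D1], to dominated convergence.
4. **The fixed point.** One contraction covers both regimes.

We also obtain convergence of the whole sequence $(u_n)$, where [D1] states it for a subsequence. We do not reprove the $W^{-\alpha,p}$ and $W^{-2\alpha,p}$ bounds of the auxiliary Propositions 1.2 and 1.4 of [D1], because the theorem does not need them.

Several ingredients are borrowed. The splitting $u=\Psi+v$ is that of Bourgain [B] and Da Prato and Debussche [DD], and the latter also use time-integrated norms of Wick powers. The martingale property of Wick powers is classical in constructive field theory; see [S]. The reduction to radial variables in Lemma 4 is from [D1], and solving in $\mathcal H^{1/2}$ by the energy estimate alone is from [D1, D2]. Maz'ya and Verbitsky [MV] study multipliers $\mathcal H^{1/2}\to\mathcal H^{-1/2}$ through a fractional antiderivative. No result of these works is used below.

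### Standard facts used

**(K) Kolmogorov's criterion.** Let $X$ be a continuous centered Gaussian field on a compact box $K$, vanishing at some point. If $\mathbb E|X(p)-X(p')|^2\le\delta^2|p-p'|^{2\varepsilon}$ on $K$ for some $\varepsilon>0$, then $\mathbb E\sup_K|X|\le C_{K,\varepsilon}\,\delta$.

**(M) Martingale convergence.** A martingale $(M_n)$ in a separable Banach space that is Cauchy in $L^1(\Omega)$ converges almost surely. This follows from Doob's inequality
$$\mathbb P\Big(\sup_{m\ge n}\|M_m-M_n\|>\delta\Big)\le\delta^{-1}\sup_{m\ge n}\mathbb E\|M_m-M_n\| .$$
In a Hilbert space the increments are orthogonal, so it suffices that $\sup_n\mathbb E\|M_n\|^2<\infty$.

**(S) Sobolev embeddings.** For $d\le3$ we have $\mathcal H^1\subset L^6$ and $\mathcal H^{1/2}\subset L^3$. By duality, $L^{3/2}\subset\mathcal H^{-1/2}$.

## 2. The kernel

Put $\theta=1-2H_0\in(-1,1)$. The weight $\prod_i|\eta_i|^{1-2H_i}$ is homogeneous and locally integrable. Polar coordinates therefore give a constant $\kappa\in(0,\infty)$ such that, for $f\ge0$,
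$$\int f(\xi,|\eta|)\,d\mu=\kappa\int_0^\infty r^{2\beta+1-\theta}\int_{\mathbb R}f(\xi,r)\,|\xi|^\theta\,d\xi\,dr, \tag{5}$$
and $2\beta+1-\theta>-1$. Define
$$k(\xi,r)=\frac1{\langle r\rangle\,\langle|\xi|-r\rangle},\qquad d\nu=k(\xi,|\eta|)^2\,d\mu .$$

**Lemma 1.** *Uniformly in $t\in[0,1]$, we have $|\gamma_t|\lesssim k$ and $|\partial_t\gamma_t|\lesssim\langle r\rangle k$. Moreover*
$$\nu\{j\le\langle\eta\rangle<j+1\}\lesssim j^{2\beta-1}\qquad(j\ge1). \tag{6}$$

*Proof.* Let $e_t(z)=\int_0^te^{iz\tau}d\tau$, so that $|e_t(z)|\le3/\langle z\rangle$. By the definition of $\gamma_t$,
$$\partial_t\gamma_t\pm ir\gamma_t=e^{\pm itr}e_t(\xi\mp r). \tag{7}$$
Hence $|\partial_t\gamma_t|$ and $r|\gamma_t|$ are at most $3/\langle|\xi|-r\rangle$. Since $\gamma_0=0$, integration in time gives the same bound for $|\gamma_t|$. This proves the first two claims.

Next,
$$\int_{\mathbb R}\frac{|\xi|^\theta\,d\xi}{\langle|\xi|-r\rangle^2}\lesssim\langle r\rangle^\theta .$$
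Indeed, the region $|\xi|\le1$ contributes $O(\langle r\rangle^{-2})$. For $|\xi|\ge1$, the inequality $\langle x+y\rangle\le\langle x\rangle\langle y\rangle$ gives
$$|\xi|^\theta\lesssim\langle r\rangle^\theta\langle|\xi|-r\rangle^{|\theta|}, \tag{8}$$
and $\langle\cdot\rangle^{|\theta|-2}$ is integrable.

By (5), the image of $\nu$ under $(\xi,\eta)\mapsto|\eta|$ thus has density $\lesssim r^{2\beta+1-\theta}\langle r\rangle^{\theta-2}$. This is integrable near $0$ and is $\lesssim r^{2\beta-1}$ for $r\ge1$. ∎

## 3. The linear solution as a multiplier

For $0<a<1$ and smooth $h$, define the truncated fractional derivative
$$\Lambda_ah(x)=h(x)+\int_{|y|\le1}\frac{h(x)-h(x+y)}{|y|^{d+a}}\,dy .$$
This operator is symmetric, preserves $C_c^\infty$, and enlarges supports by at most $1$. For any continuous function $Y$, with no growth condition, we can therefore define $\Lambda_aY$ as the distribution $h\mapsto\int Y\Lambda_ah$.

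We have $\Lambda_ae^{ix\cdot\eta}=\lambda_a(\eta)e^{ix\cdot\eta}$, where
$$\lambda_a(\eta)=1+\int_{|y|\le1}\frac{1-\cos(y\cdot\eta)}{|y|^{d+a}}\,dy\ \gtrsim\ \langle\eta\rangle^a .$$
To see the lower bound for $|\eta|\ge1$, restrict the integral to $|y|\le1/|\eta|$ and rescale. For $a=0$ we set $\Lambda_0=\mathrm{Id}$ and $\lambda_0=1$.

**Lemma 2.** *Let $0<a<s\le1$. For $Y$ continuous and $f\in C_c^\infty$,*
$$\|f\,\Lambda_aY\|_{-s}\le C_{a,s}\,\|f\|_s\,\sup\{|Y(x)|:\operatorname{dist}(x,\operatorname{supp}f)\le1\}.$$

*Proof.* Testing $f\Lambda_aY$ against $g\in C_c^\infty$ gives $\int Y\Lambda_a(fg)$. So it suffices to show that $\|\Lambda_a(fg)\|_{L^1}\lesssim\|f\|_s\|g\|_s$.

Write $f_y=f(\cdot+y)$. Plancherel's theorem gives $\|f-f_y\|_{L^2}\le2|y|^s\|f\|_s$. By Cauchy–Schwarz,
$$\|fg-f_yg_y\|_{L^1}\le\|f-f_y\|_{L^2}\|g\|_{L^2}+\|f\|_{L^2}\|g-g_y\|_{L^2}\le4|y|^s\|f\|_s\|g\|_s .$$
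Finally, $\int_{|y|\le1}|y|^{s-d-a}dy<\infty$ because $s>a$. ∎

**Lemma 3.** *Let $a\in[0,1)$ with $a>\beta$. Then $\Psi_n=\Lambda_aY_n$, where the continuous fields $Y_n$ converge almost surely, locally uniformly on $[0,1]\times\mathbb R^d$.*

*Proof.* Set
$$Y_n(t,x)=\int_{A_n}e^{ix\cdot\eta}\,\frac{\gamma_t(\xi,|\eta|)}{\lambda_a(\eta)}\,dZ .$$
Since $A_n$ is bounded, $Y_n$ is smooth, and $\Lambda_aY_n=\Psi_n$ by Fubini's theorem.

Fix $0<\varepsilon<\min(1,a-\beta)$. For $p=(t,x)$ and $p'=(t',x')$, Lemma 1 gives
$$|e^{ix\cdot\eta}\gamma_t-e^{ix'\cdot\eta}\gamma_{t'}|\lesssim k\min(1,\langle\eta\rangle|p-p'|)\le k\,\langle\eta\rangle^\varepsilon|p-p'|^\varepsilon .$$
For $m\ge n$, the field $X=Y_m-Y_n$ vanishes at $t=0$ and therefore satisfies the hypotheses of (K), with
$$\mathbb E|X(p)-X(p')|^2\lesssim\delta_n^2\,|p-p'|^{2\varepsilon},\qquad\delta_n^2=\int_{A_n^c}\langle\eta\rangle^{2\varepsilon-2a}\,d\nu .$$
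By (6), $\int\langle\eta\rangle^{2\varepsilon-2a}d\nu\lesssim\sum_jj^{2(\varepsilon-a+\beta)-1}<\infty$, so $\delta_n\to0$.

By (K), the sequence $(Y_n)$ is Cauchy in $L^1(\Omega;C(K))$ for every box $K=[0,1]\times[-L,L]^d$. Its increments in $n$ are independent and centered, so (M) applies. ∎

## 4. The Wick square

**Lemma 4.** *If $0\le\beta<\frac14$, then $Q_n=\rho^2(\Psi_n^2-\sigma_n)$ converges almost surely in $L^2([0,1];\mathcal H^{-1/2})$.*

*Proof.* The increment $\Psi_{n+1}-\Psi_n$ is centered, has variance $\sigma_{n+1}-\sigma_n$, and is independent of $\Psi_1,\dots,\Psi_n$. Hence $(Q_n)$ is a martingale. By (M), it suffices to bound $\mathbb E\|Q_n(t)\|_{-1/2}^2$ uniformly in $n$ and $t$.

Centered jointly Gaussian variables satisfy $\operatorname{Cov}(X^2,X'^2)=2(\mathbb E XX')^2$. Thus
$$\operatorname{Cov}\big(\Psi_n(t,x)^2,\Psi_n(t,y)^2\big)=2\Big(\int_{A_n}e^{i(x-y)\cdot\eta}|\gamma_t|^2\,d\mu\Big)^2 .$$
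Write the square as a double integral, multiply by $\rho^2(x)\rho^2(y)e^{-i(x-y)\cdot\zeta}$, and integrate in $x$ and $y$. Then use $|\gamma_t|^2d\mu\lesssim d\nu$. With primes marking the second variable, this gives
$$\mathbb E|\widehat{Q_n}(t,\zeta)|^2\lesssim\iint|\widehat{\rho^2}(\zeta-\eta-\eta')|^2\,d\nu\,d\nu' .$$

Now multiply by $\langle\zeta\rangle^{-1}\le\langle\zeta-\eta-\eta'\rangle\langle\eta+\eta'\rangle^{-1}$ and integrate in $\zeta$. Using $|\eta+\eta'|\ge\big||\eta|-|\eta'|\big|$, symmetry and (6), we obtain
$$\mathbb E\|Q_n(t)\|_{-1/2}^2\lesssim\|\rho^2\|_{1/2}^2\iint\frac{d\nu\,d\nu'}{\langle\eta+\eta'\rangle}\lesssim\sum_{1\le l\le j}\frac{(jl)^{2\beta-1}}{j+1-l}\le\sum_{j\ge1}j^{4\beta-1}\sum_{l=1}^j\frac1{l(j+1-l)} .$$
The inner sum equals $\frac2{j+1}\sum_{l\le j}\frac1l$. So the total is $\lesssim\sum_jj^{4\beta-2}\log(1+j)$, which is finite because $\beta<\frac14$. ∎

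## 5. The deterministic equation

Let $\mathcal E$ be the Banach space of pairs
$$(P,Q)\in C\big([0,1];\mathcal L(\mathcal H^{1/2},\mathcal H^{-1/2})\big)\times L^2([0,1];\mathcal H^{-1/2}),$$
where $\mathcal L$ denotes bounded operators with the operator norm. Call a pair *regular* if $P$ is multiplication by a bounded function of $(t,x)$ and $Q\in L^2([0,1]\times\mathbb R^d)$.

**Lemma 5.** *Fix $(\phi_0,\phi_1)\in\mathcal H^1\times L^2$ and $M>0$. There is $T\in(0,1]$ such that the following hold for all pairs with $\|(P,Q)\|_{\mathcal E}\le M$.*

*(a) Equation (3) has a unique solution $v\in L^\infty([0,T];\mathcal H^{1/2})$.*

*(b) The map $(P,Q)\mapsto v$ is Lipschitz into $C([0,T];\mathcal H^{1/2})$.*

*(c) If $(P,Q)$ is regular, then $v\in C([0,T];\mathcal H^1)\cap C^1([0,T];L^2)$.*

*Proof.* Since $|\sin(tr)/r|\le2/\langle r\rangle$, we have the energy estimate
$$\Big\|\int_0^tG_{t-\tau}F(\tau)\,d\tau\Big\|_s\le2\int_0^t\|F(\tau)\|_{s-1}\,d\tau . \tag{9}$$
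By dominated convergence, the integral on the left lies in $C_t\mathcal H^s\cap C^1_t\mathcal H^{s-1}$ whenever $F\in L^1_t\mathcal H^{s-1}$. By (S) and Hölder's inequality,
$$\|\rho^2fg\|_{-1/2}\lesssim\|f\|_{1/2}\|g\|_{1/2},\qquad\|\rho^2fg\|_{L^2}\lesssim\|f\|_{1/2}\|g\|_1 . \tag{10}$$

Let $\Gamma v$ be the right side of (3). Let $\|\cdot\|$ be the norm of $C([0,T];\mathcal H^{1/2})$, and put $R=1+\sup_{t\le1}\|v^0(t)\|_{1/2}$. For $\|v\|,\|w\|\le R$, estimates (9) and (10) give
$$\|\Gamma v-v^0\|\le C\sqrt T\,R(R+M),\qquad\|\Gamma v-\Gamma w\|\le CT(R+M)\|v-w\| .$$
For small $T=T(R,M)$, the map $\Gamma$ is therefore a $\frac12$-contraction of the ball of radius $R$ into itself. This gives a solution.

Any two solutions $v,w\in L^\infty([0,T];\mathcal H^{1/2})$ satisfy
$$\|(v-w)(t)\|_{1/2}\le C'\int_0^t\|(v-w)(\tau)\|_{1/2}\,d\tau,$$
with $C'$ depending on their norms. They coincide by Gronwall's lemma. This proves (a).

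If $\tilde v$ is the solution for $(\tilde P,\tilde Q)$, then
$$\|v-\tilde v\|\le\tfrac12\|v-\tilde v\|+CR\,\|(P-\tilde P,Q-\tilde Q)\|_{\mathcal E}.$$
This proves (b).

For (c), the iterates $v^{j+1}=\Gamma v^j$ stay in the ball and converge to $v$. By (9) and the second bound in (10), there is a constant $A\ge\sup_t\|v^0(t)\|_1$, independent of $j$, with
$$\|v^{j+1}(t)\|_1\le A+A\int_0^t\|v^j(\tau)\|_1\,d\tau .$$
By induction, $\|v^j(t)\|_1\le Ae^{At}$. The same bound holds for $v$ by Fatou's lemma. The bracket in (3) then lies in $L^1_tL^2$, which gives (c). ∎

## 6. Proof of the theorem

**Step 1: almost surely, $(P_n,Q_n)\to(P,Q)$ in $\mathcal E$.**

If $\beta<0$, Lemma 3 with $a=0$ shows that $\Psi_n$ converges locally uniformly to a continuous function $\Psi$. So $(P_n,Q_n)$ converges in $\mathcal E$ to the regular pair $(\rho^2\Psi,\rho^2\Psi^2)$.

If $0\le\beta<\frac14$, work on the event of full probability on which Lemma 4 holds and Lemma 3 holds for all rational $a\in(\beta,1)$. For such $a$, let $Y=\lim Y_n$. Then $\Psi_n(t)\to\Psi(t):=\Lambda_aY(t)$ as distributions, so $\Psi$ does not depend on $a$.

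Given $s\in(\beta,1]$, choose a rational $a\in(\beta,s)$. For $\chi\in C_c^\infty$, let $K$ be the closed $1$-neighborhood of its support. Multiplication by $\chi$ is bounded on $\mathcal H^s$, so Lemma 2 gives, for $f\in C_c^\infty$,
$$\sup_t\|\chi f\,(\Psi_n-\Psi)(t)\|_{-s}\lesssim\|f\|_s\sup_{[0,1]\times K}|Y_n-Y| . \tag{11}$$
Take $s=\frac12$ and $\chi=\rho^2$. Then (11) shows that $P_n(t)$ converges in operator norm, uniformly in $t$, to the bounded extension $P(t)$ of multiplication by $\rho^2\Psi(t)$. Lemma 4 gives $Q_n\to Q$.

**Step 2: existence, uniqueness and convergence.**

By Step 1, $M=\sup_n\|(P_n,Q_n)\|_{\mathcal E}$ is almost surely finite. Let $T_0$ be the corresponding time in Lemma 5. On $[0,T_0]$, equation (3) has solutions $v_n$ for $(P_n,Q_n)$ and $v$ for $(P,Q)$. They are unique in $L^\infty_t\mathcal H^{1/2}$, and $v_n\to v$ in $C_t\mathcal H^{1/2}$.

Each pair $(P_n,Q_n)$ is regular, so $u_n=\Psi_n+v_n$ is the unique solution of (2) in $\Psi_n+C_t\mathcal H^1$. If $\beta<0$, the limit pair is also regular, so $v\in C_t\mathcal H^1$. Thus $u=\Psi+v$ is the unique solution asserted in (i) and in (ii).

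Now $u_n-u=(\Psi_n-\Psi)+(v_n-v)$, so only the first term remains to be checked. In case (i), it tends to zero uniformly on $[0,1]\times D$. In case (ii), apply (11) with $s=\min(\alpha,1)$ and with $f=\chi$ equal to $1$ near $\overline D$. This gives convergence in $L^\infty_t\mathcal H^{-\alpha}(D)$ for every $\alpha>\beta$.

**Step 3: the asymptotics (4).**

Let $0\le\beta<\frac14$ and $N=2^n$, and fix $t>0$. The proof of Lemma 1 applies on any bounded time interval, with constants depending on its length.

We compute $\sigma_n(t)=\int_{A_n}|\gamma_t|^2d\mu$ using (5). The region $r\le1$ contributes $O(1)$ by (6). The region $|\xi|\le1\le r$ contributes $\lesssim\int_1^\infty r^{2\beta-\theta-3}dr<\infty$. Since $|\gamma_t|$ is even in $\xi$, the substitution $\xi=r+z$ gives
$$\sigma_n(t)=O(1)+2\kappa\int_1^Nr^{2\beta-1}F(r,N)\,dr,\qquad F(r,N)=\int_{1-r}^{N-r}\Big(1+\frac zr\Big)^\theta|r\gamma_t(r+z,r)|^2\,dz .$$

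By Lemma 1 and (8), the integrand of $F$ is $\lesssim\langle z\rangle^{|\theta|-2}$, so $F$ is bounded. By (7),
$$2ir\gamma_t(r+z,r)=e^{itr}e_t(z)-e^{-itr}e_t(z+2r),$$
so the integrand tends to $\frac14|e_t(z)|^2$ as $r\to\infty$. Dominated convergence and Plancherel's theorem yield
$$F(r,N)\longrightarrow\frac14\int_{\mathbb R}|e_t(z)|^2dz=\frac{\pi t}2\qquad\text{as }\min(r,N-r)\to\infty .$$

For fixed $L$, the values of $r\in[1,N]$ with $\min(r,N-r)\le L$ contribute $O(L)$, because $r^{2\beta-1}\le1$. On the other hand, $\int_1^Nr^{2\beta-1}dr\to\infty$. Hence
$$\sigma_n(t)\sim\pi\kappa\,t\int_1^{2^n}r^{2\beta-1}\,dr .$$
This is (4), with $c=\pi\kappa/(2\beta)$ if $\beta>0$ and $c=\pi\kappa\log2$ if $\beta=0$. ∎
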